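\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,top=3cm,right=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\Hd}{\dim_{\mathrm H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Rigidity of conjugacies on sets of positive dimension]{Rigidity of conjugacies between Markov maps\\ on sets of positive dimension}
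\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the restrictions of conjugacies between expanding Markov maps to arbitrary sets and prove the following rigidity theorem: if a conjugacy between two real-analytic expanding circle maps has a finite non-zero derivative along a set of positive Hausdorff dimension, then it is real-analytic. For Minkowski's question mark function no such set exists. In particular its fixed points form a set of dimension zero, and for every $\eps>0$
$$\mathrm{Leb}\{x : |?(x)-x|\le r\}=O(r^{1-\eps}).$$
In contrast, the conjugacy between the Gauss map and an $\alpha$-L\"uroth map with an irregular tail can fix a set of positive dimension. For the piecewise linear Salem family we show that the answer is decided by the irrationality of one explicit number.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

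\subsection{Markov maps and singular functions}

If two expanding interval maps $T$ and $S$ have full branches arranged in the same way, then matching itineraries produces an increasing homeomorphism $\theta$ with $\theta\circ T=S\circ\theta$. For $0<\tau<1$, let $T_\tau$ be the countable Markov map with a decreasing linear full branch on each interval $(\tau^a,\tau^{a-1}]$, $a\in\N$. The classical example is the conjugacy from the Gauss map $x\mapsto 1/x \bmod 1$ to $T_{1/2}$. This is \emph{Minkowski's question mark function} $?$, and it is singular \cite{Den,Sal}. Singularity is the rule: Shub and Sullivan \cite{SS} proved that an absolutely continuous conjugacy between real-analytic expanding circle maps is real-analytic.

A finer measure of singularity is the Hausdorff dimension of $\{x:\theta'(x)\ne0\}$, a set which includes the points where the derivative is infinite or does not exist. It was computed by Kesseb\"ohmer and Stratmann \cite{KS} for Minkowski's function (see also \cite{Pol}), and by Jordan, Kesseb\"ohmer, Pollicott and Stratmann \cite{JKPS} for maps with finitely many branches. For these singular conjugacies it lies strictly between $0$ and $1$. Jordan, Munday and Sahlsten \cite{JMS} asked which properties of the identity are shared by the conjugacy between two nearby maps. They proved, under assumptions on tails and variations, that this dimension tends to $1$ under pointwise perturbations of a countable Markov map.

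These results leave open whether a singular conjugacy can actually coincide with the identity, or with another diffeomorphism, on a large set. A non-isolated point of coincidence belongs to $\{x:\theta'(x)\ne0\}$, so they do give an upper bound, but the bound degenerates as the two maps approach each other. For Minkowski's function a folklore conjecture says that there are exactly five fixed points. Gayfulin and Shulga \cite{GSh} studied the Diophantine properties of the fixed points, but we know of no bound on the dimension of the fixed set other than the one from \cite{KS}.

\subsection{Differentiability along sets and rigidity}

We show that all such sets of coincidence have dimension zero. The following property is the quantitative form of this statement.

\begin{definition}
Let $\lambda,\delta>0$. A set $E\subset[0,1]$ is \emph{$(\lambda,\delta)$-affine} for $\theta$ if
$$|\theta(x)-\theta(x')-\lambda(x-x')|\le\delta|x-x'|\quad\text{for all }x,x'\in E.$$
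We call $\theta$ \emph{totally singular} if for all $\lambda,\eps>0$ there are $\delta,C>0$ such that, for $0<r<1$, every $r$-separated $(\lambda,\delta)$-affine set has at most $Cr^{-\eps}$ points.
\end{definition}

No invariance is required of $E$. We identify an orientation-preserving circle homeomorphism with the restriction of a lift to $[0,1]$. Our main results are the next two theorems.

\begin{theorem}\label{thm:circle}
Let $\theta$ be an orientation-preserving topological conjugacy between two real-analytic expanding circle maps. Then either $\theta$ is a real-analytic diffeomorphism or $\theta$ is totally singular.
\end{theorem}

\begin{theorem}\label{thm:mink}
For every $0<\tau<1$ the conjugacy between the Gauss map and $T_\tau$ is totally singular. In particular, so is Minkowski's question mark function.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\theta$ be totally singular, and let $u\in C^1[0,1]$ satisfy $u'>0$.
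\begin{itemize}
\item[(1)] For every set $E$, the points of $E$ at which the restriction $\theta|_E$ has a finite non-zero derivative form a set of Hausdorff dimension zero.
\item[(2)] For every $\eps>0$ there is $C$ such that, for all $y\in\R$ and $0<r<1$, the set $\{x:|\theta(x)-u(x)-y|\le r\}$ is covered by $Cr^{-\eps}$ intervals of length $r$.
\item[(3)] For every set $E$ we have $\Hd(\theta-u)(E)\ge\Hd E$.
\end{itemize}
\end{corollary}

Thus for analytic circle maps, a finite non-zero derivative along any set of positive dimension already forces the conclusion of the Shub--Sullivan theorem. For Minkowski's function we obtain the following.

\begin{corollary}\label{cor:fixed}
The set of fixed points of $?$ has box dimension zero. For every $\eps>0$ we have $\mathrm{Leb}\{x:|?(x)-x|\le r\}=O(r^{1-\eps})$, and there are $O(Q^\eps)$ reduced fractions $p/q\in[0,1]$ with $q\le Q$ and $|?(p/q)-p/q|\le q^{-2}$.
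\end{corollary}

By \cite[Theorem 4]{GSh}, the five point conjecture would follow if the number of these fractions were bounded. We do not prove that conjecture. For general level sets, dimension zero cannot be improved to finiteness. In fact, for circle maps the quantity studied in \cite{JKPS,JMS} measures exactly how often finiteness fails.

\begin{theorem}\label{thm:levels}
Let $\theta$ be a non-analytic conjugacy as in Theorem \ref{thm:circle}. For every $u\in C^1[0,1]$ with $u'>0$,
$$\Hd\{y:\theta(x)=u(x)+y\text{ has infinitely many solutions}\}=\Hd\{x:\theta'(x)\ne0\}.$$
\end{theorem}

Let us comment on the hypotheses. Theorem \ref{thm:circle} is false for $C^\infty$ maps. If $x\mapsto 3x\bmod 1$ is modified inside $(1/3,2/3)$ so as to change the multiplier at $1/2$, then the conjugacy is not a diffeomorphism but fixes the middle-third Cantor set. Next, differentiability cannot be weakened to a bi-Lipschitz condition.

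\begin{proposition}\label{prop:lip}
Minkowski's function is bi-Lipschitz on a set of positive Hausdorff dimension.
\end{proposition}

The tail of the linear map in Theorem \ref{thm:mink} also matters. Given a strictly decreasing sequence $t_a\to0$ with $t_1=1$, the \emph{$\alpha$-L\"uroth map} of \cite{KMS} has a decreasing linear full branch on each $(t_{a+1},t_a]$.

\begin{proposition}\label{prop:tail}
There is an $\alpha$-L\"uroth map whose conjugacy with the Gauss map is the identity on a set of positive Hausdorff dimension.
\end{proposition}

Finally, when both maps are linear, arithmetic takes the place of non-linearity. We settle the case of the Salem family considered in \cite[Theorem 1.6]{JMS}.

\begin{theorem}\label{thm:salem}
Let $\tau,\tau'\in(0,1)$ be distinct. The conjugacy between $T_\tau$ and $T_{\tau'}$ is totally singular if
$$\frac{\log\tau-\log\tau'}{\log(1-\tau)-\log(1-\tau')}$$
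is irrational. Otherwise it is affine on a set of positive Hausdorff dimension.
\end{theorem}

Since the graph of $\theta$ has dimension one, these are slicing theorems of the kind conjectured by Furstenberg \cite{Fur}. His conjecture was proved by Shmerkin \cite{Shm} and Wu \cite{Wu}, and recently extended to non-homogeneous self-similar sets by Shmerkin and Usuki \cite{SU}. Those results concern linear systems. The graph of $\theta$ is not a product, and magnifying it changes slopes in a way that depends on the point and need not equidistribute. In the proofs of Theorems \ref{thm:circle} and \ref{thm:mink} we use the curvature of the magnified lines instead.

Several ingredients come from earlier work. The passage to a stationary process is Furstenberg's \cite{Fur}, and limit geometries are due to Sullivan \cite{Sul}. Proposition \ref{prop:hidden} adapts Hochman's argument \cite{Hoc}, which Jordan and Rapaport \cite{JR} extended to ergodic measures on self-similar sets. Ren and Shen \cite{RS} and B\'ar\'any, Kolossv\'ary and Troscheit \cite{BKT} obtain exponential separation from analytic functions of the past, as we do in Lemma \ref{lem:sep}. For circle maps we use a transversality theorem of Gao and Shen \cite{GaoShen}. The idea that analyticity lets the future determine the past also appears in their work on optimising measures.

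\subsection{Organisation of the paper}

Sections \ref{sec:prelim} and \ref{sec:entropy} contain the geometric and the entropic tools. Theorems \ref{thm:circle} and \ref{thm:mink} are proved in Section \ref{sec:main}. The two corollaries and Theorem \ref{thm:levels} are proved in Section \ref{sec:levels}, the two propositions in Section \ref{sec:examples}, and Theorem \ref{thm:salem} in Section \ref{sec:salem}.

\section{Preliminaries and notations}\label{sec:prelim}

\subsection{Interval maps and limit geometries}

Logarithms are to base $2$. Throughout Sections \ref{sec:prelim} and \ref{sec:main}, $(T,S)$ is a pair of maps from Theorem \ref{thm:circle}, \ref{thm:mink} or \ref{thm:salem}. In the circle case we pass to the squares and conjugate by rotations, so that the maps preserve orientation and $T(0)=S(0)=\theta(0)=0$.

Let $f_i$ and $g_i$, $i\in\cA$, be the inverse branches of $T$ and $S$, labelled so that $\theta\circ f_i=g_i\circ\theta$. For a word $w=i_1\dots i_n$ put
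$$f_w=f_{i_1}\circ\dots\circ f_{i_n},\qquad I_w=f_w[0,1],\qquad J_w=g_w[0,1],\qquad F_w(x,y)=(f_w(x),g_w(y)).$$
The empty word $\emptyset$ gives the identity. Each $F_w$ maps the graph of $\theta$ into itself. Every point has at most two infinite itineraries, and all but countably many have exactly one.

Write $\cN f=f''/f'$, so that $\cN(f\circ g)=(\cN f\circ g)\,g'+\cN g$. Replacing $T$ and $S$ by a high even iterate does not change $\theta$, so we may assume the following.
\begin{itemize}
\item[(M1)] The branches are increasing and extend holomorphically to a fixed set $U=\{z:\operatorname{dist}(z,[0,1])<r_U\}$. On $U$ their derivatives have modulus in $(0,1/2]$, and $\cN f_i$, $\cN g_i$ are bounded uniformly in $i$.
\item[(M2)] $|I_{wi}|\le|I_w|/2$ and $|J_{wi}|\le|J_w|/2$ for all $w$ and $i$.
\end{itemize}
By (M1), $\cN f_w$ and $\cN g_w$ are bounded uniformly in $w$. This is \emph{bounded distortion}.

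A \emph{past} is a sequence $\omega=\dots\omega_{-1}\omega_0$ in $\cA$. Its \emph{limit geometry} is the analytic diffeomorphism $\Phi_\omega$ of $[0,1]$ which fixes $0$ and $1$ and satisfies
\begin{equation}\label{eq:series}
\cN\Phi_\omega=\lim_{k\to\infty}\cN f_{\omega_{-k}\dots\omega_0}=\sum_{k\ge0}\big(\cN f_{\omega_{-k}}\circ f_{\omega_{-k+1}\dots\omega_0}\big)\,f'_{\omega_{-k+1}\dots\omega_0}.
\end{equation}
The series converges uniformly on $U$, and its sum depends continuously on $\omega$. The map $\Phi_\omega\circ f_w$ is an affine function of $\Phi_{\omega w}$. We write $\Psi_\omega$ for the limit geometries of $S$. If $S$ is piecewise linear, they are all the identity.

\subsection{Separation and branching}

\begin{definition}\label{def:sep}
The map $T$ is \emph{separated} if $\omega\mapsto\Phi_\omega$ is injective and there are $\ell,\kappa\in\N$ with the following property. For every past $\omega$ and $\eps>0$ there is $c(\omega,\eps)>0$ such that, for all distinct words $w,w'$ of the same length and all $\eps$-separated $x_1,\dots,x_\ell\in[0,1]$, the oscillation of $\log(\Phi_{\omega w}'/\Phi_{\omega w'}')$ on $\{x_1,\dots,x_\ell\}$ is at least $c(\omega,\eps)|I_w|^\kappa$.
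\end{definition}

\begin{lemma}\label{lem:sep}
The Gauss map is separated. So is every real-analytic expanding circle map which is not analytically conjugate to a linear one.
\end{lemma}

\begin{proof}
For the Gauss map, write words and pasts in terms of continued fraction digits. Then
$$\Phi_\omega(x)=\frac{(1+\beta)x}{1+\beta x},\qquad \beta=\beta(\omega)=[\omega_0,\omega_{-1},\dots]\in(0,1),$$
which gives injectivity. The derivative of $\log(\Phi_{\omega w}'/\Phi_{\omega w'}')$ has modulus at least $|\beta(\omega w)-\beta(\omega w')|/2$ on $[0,1]$. We have $\beta(\omega w)=f_{\bar w}(\beta)$, where $\bar w$ is the reversed word. The words $w$ and $\bar w$ have the same denominator $q$, so $|f_{\bar w}'|\ge1/(4q^2)\ge|I_w|/4$. As $\beta(\omega w')$ is not interior to $I_{\bar w}$, we get $|\beta(\omega w)-\beta(\omega w')|\ge\min(\beta,1-\beta)|I_w|/4$. Thus we can take $\ell=2$ and $\kappa=1$.

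For circle maps we apply \cite[Theorem 1.1]{GaoShen} to the potential $\log T'$. It states that either $\log T'$ is analytically cohomologous to a constant, or the functions $\log\Phi_\omega'-\log\Phi_\omega'(0)$ are pairwise distinct. In the first case $T$ is analytically conjugate to a linear map. So we have injectivity.

Consider the functions $R=\log(\Phi_\omega'/\Phi_{\omega'}')$ with $\omega_0\ne\omega_0'$. The alphabet is finite, so they form a compact family of non-constant holomorphic functions. Hence there are $\kappa$, $r_0$ and $c_0>0$ such that, for each $R$ and each subinterval of $[0,1]$ of length $r_0$, some derivative $R^{(j)}$ with $1\le j\le\kappa$ has modulus at least $c_0$ throughout that interval.

Let $v$ be the longest common suffix of $w$ and $w'$. Then $\log(\Phi_{\omega w}'/\Phi_{\omega w'}')$ differs from some $R\circ f_v$ by a constant. If $\ell=\kappa\lceil1/r_0\rceil+1$, then $\kappa+1$ of the points $f_v(x_i)$ lie in one interval of length $r_0$. Their mutual distances are at least $c\,\eps|I_w|$, with $c>0$ fixed. A divided difference of $R$ of order $j$ at these points has modulus at least $c_0/j!$. So the oscillation is at least a constant times $(\eps|I_w|)^\kappa$.
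\end{proof}

The tails enter the proof only through the next lemma.

\begin{lemma}\label{lem:branch}
There is $B\ge2$ such that, for every $\lambda>0$ and every word $w$, a $(\lambda,\lambda/2)$-affine set meets at most $B$ of the intervals $I_{wi}$, $i\in\cA$.
\end{lemma}

\begin{proof}
This is trivial for a finite alphabet, and it passes to iterates. So we work with the original digits. Let $E$ be such a set. By bounded distortion, the chords of the graph over $f_w^{-1}(E)$ have slopes within a bounded factor of each other.

Let $T$ be the Gauss map and $S=T_\tau$. Suppose that $f_w^{-1}(E)$ meets $I_a$, $I_b$ and $I_c$, where $m=b-a\ge2$ and $c\ge b+2$. The chord from $I_a$ to $I_b$ has slope at least $(1-\tau)\tau^a a(b+1)/(m+1)$. The chord from $I_b$ to $I_c$ has slope at most $\tau^{b-1}(b+1)(b+2)$. Their ratio is at least
$$\frac{(1-\tau)\tau^{1-m}}{(m+1)(m+3)},$$
so $m$ is bounded. Hence all the digits met, with at most two exceptions, lie within a bounded distance of the smallest one.

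For $T=T_\tau$ and $S=T_{\tau'}$, a chord from $I_a$ to $I_c$ with $c\ge a+2$ has slope comparable to $(\tau'/\tau)^a$, and the same conclusion follows.
\end{proof}

\section{Entropy and dimension for stationary sequences}\label{sec:entropy}

In this section all sequences indexed by $\Z$ are stationary sequences on one ergodic system, and measurability is understood modulo null sets. Let $(a_n)$ be a sequence of \emph{letters} from a countable set, with $H(a_0)<\infty$. Put
$$\cP_n=\sigma(a_k:k\le n),\qquad\cF_n=\sigma(a_k:k>n),\qquad W=(a_1,\dots,a_n).$$
The entropy of the sequence is $h=H(a_1|\cP_0)$. We have $H(W|\cP_0)=H(W|\cF_n)=hn$ and $H(W)=hn+o(n)$. Mutual information is denoted by $I$.

We write $[z]_m=\lfloor2^mz\rfloor$, and $H_m(\nu)$ for the entropy of $[z]_m$ under a measure $\nu$. A random quantity is $O_P(x_n)$ if its quotients by $x_n$ form a tight sequence. We use two forms of Fano's inequality.
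\begin{itemize}
\item[(F1)] Suppose that $W$, or a variable with $2^{O(n)}$ values, lies with probability tending to $1$ in a list of $2^{o(n)}$ values determined by some data. Then its entropy given the data is $o(n)$. For $W$, the exceptional event $A$ contributes at most $\sum_{j\le n}\E[-1_A\log\PP(a_j)]$, which is $o(n)$ since $H(a_0)<\infty$.
\item[(F2)] If $X,Y\in[-2,2]$ and $\E|X-Y|\le4^{-m}$, then $H([X]_m\,|\,[Y]_m)=O(1)$.
\end{itemize}

A \emph{family of continuations at time $n$} is a bounded number of letter sequences which agree with $(a_k)$ up to time $n$ and are then generated block by block along a tree. Each block is drawn from its conditional law given the letters preceding it, conditionally independently of everything else. Thus each continuation has the law of the original sequence. Fix an integer $K\ge2$, and let $\cV$ be the collection of all their letters at times $n+1,\dots,Kn$.

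\begin{lemma}\label{lem:samples}
We have $I(\cV;\cP_n)=o(n)$. Hence $I(\cV;W|\cP_0)=o(n)$ and $I(\cV;\cP_n|W)=o(n)$.
\end{lemma}

\begin{proof}
The collection $\cV$ consists of boundedly many blocks, of total length $M=O(n)$. The chain rule gives $H(\cV|\cP_n)=hM$, and subadditivity gives $H(\cV)\le hM+o(n)$. The other two quantities are at most $I(\cV;\cP_n)$.
\end{proof}

The next lemma is a version of the dimension formulas of Ledrappier and Young \cite{LY} and of Feng and Hu \cite{FH}, and we follow their method.

\begin{lemma}[Dimension formula]\label{lem:dim}
Suppose that $Z_{n-1}=t_n+r_nZ_n$, where $t_n\in\R$ and $r_n>0$ are $\cP_n$-measurable, $\log r_0$ is integrable and $\chi=-\E\log r_0>0$. Let $\nu_n$ be the law of $Z_n$ given $\cP_n$, and let $\rho=I(a_1;Z_0|\cP_0)$. Then
$$-\frac1m\log\nu_0\big(B(Z_0,2^{-m})\big)\to\frac\rho\chi\quad\text{in probability.}$$
If $\rho=0$ and $Z_0$ is a function of the letters, then $Z_0$ is $\cP_0$-measurable.
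\end{lemma}

\begin{proof}
Put $p(a)=\PP(a_1=a|\cP_0)$ and $\nu^a=\PP(a_1=a,\,Z_0\in\cdot\,|\cP_0)$, and define
$$e(R)=-\log\frac{\nu^{a_1}(B(Z_0,R))}{\nu_0(B(Z_0,R))}\ge0.$$
By differentiation of measures, $e(R)\to-\log\PP(a_1|\cP_0,Z_0)$ almost surely as $R\to0$. A finite cover by intervals has a subcover of multiplicity two, so
$$\PP\big(a_1=a,\ \sup_Re(R)>y\,\big|\,\cP_0\big)\le\min(p(a),2^{1-y}).$$
Integrating in $y$ and summing over $a$ gives $\E\sup_Re(R)\le h+3$. Therefore $e(r_1\cdots r_m)$ converges in $L^1$ to a variable with mean $h-\rho$.

Now $\nu^{a_1}(B(Z_0,r_1R))=p(a_1)\nu_1(B(Z_1,R))$. Writing $e_k$ for $e$ at time $k$ and iterating,
$$\log\nu_0(B(Z_0,r_1\cdots r_n))=\log\nu_n(B(Z_n,1))+\sum_{k=0}^{n-1}\big(\log\PP(a_{k+1}|\cP_k)+e_k(r_{k+1}\cdots r_n)\big).$$
The first term on the right is $O_P(1)$, and the sum divided by $n$ tends to $-\rho$ in $L^1$. Since $\frac1n\log(r_1\cdots r_n)\to-\chi$, the first claim follows by monotonicity in the radius.

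Given $\cP_k$, the variables $Z_0$ and $Z_k$ determine each other. Hence $I(W;Z_0|\cP_0)=\rho n$. If $\rho=0$, then $Z_0$ is independent of all the letters given $\cP_0$, which proves the second claim.
\end{proof}

For the rest of this section we assume in addition that $r_n=1/2$, that $|Z_n|\le1$ and that $Z_0$ is a function of the letters. Then
\begin{equation}\label{eq:entdim}
H_m(\nu_0)/m\to\rho\quad\text{in }L^1.
\end{equation}
Indeed, let $D$ be the dyadic interval of length $2^{-m}$ containing $Z_0$. The non-negative variable $\log\big(\nu_0(B(Z_0,2^{-m}))/\nu_0(D)\big)$ has mean at most $\log3$. Also $\PP(-\log\nu_0(D)>m+2+y)\le2^{-y}$, so $-\frac1m\log\nu_0(D)$ is uniformly integrable. It therefore tends to $\rho$ in $L^1$, and we take conditional expectations on $\cP_0$.

We need Hochman's inverse theorem \cite[Theorem 2.7]{Hoc}. We state it after averaging over components and rescaling $[0,1]$ to $[-1,1]$.

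\begin{theorem}[Hochman]\label{thm:hochman}
For all $\eps>0$ and $\ell\in\N$ there is $\delta>0$ such that the following holds for all large $m$. Let $\nu,\mu$ be probability measures on $[-1,1]$ with $H_m(\mu*\nu)<H_m(\nu)+\delta m$. Then all but $\eps m$ of the integers $1\le k\le m$ satisfy
$$H_{k+\ell}(\nu)-H_k(\nu)\ge(1-\eps)\ell\quad\text{or}\quad H_{k+\ell}(\mu)-H_k(\mu)\le\eps\ell.$$
\end{theorem}

\begin{lemma}\label{lem:growth}
Suppose that $\rho<1$. For every $\eps>0$ there is $\delta>0$ such that, for all large $m$, the following has probability at least $1-\eps$: every probability measure $\mu$ on $[0,1]$ with $H_m(\mu)\ge\eps m$ satisfies $H_m(\mu*\nu_0)\ge H_m(\nu_0)+\delta m$.
\end{lemma}

\begin{proof}
Put $y_k=(H_{k+\ell}(\nu_0)-H_k(\nu_0))/\ell$. Given $\cP_k$, the law of $2^kZ_0$ is a translate of $\nu_k$. By concavity of conditional entropy,
$$y_k\ge\E[H_\ell(\nu_k)\,|\,\cP_0]/\ell-O(1/\ell).$$
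By \eqref{eq:entdim} it follows that $\E(\rho-y_k)^+\le b_\ell$ for all $k$, where $b_\ell\to0$. Again by \eqref{eq:entdim}, $\frac1m\sum_{k\le m}\E y_k\to\rho$. Hence $\limsup_m\frac1m\sum_{k\le m}\E(y_k-\rho)^+\le b_\ell$.

By Markov's inequality we can fix $\ell$ so that for large $m$, with probability at least $1-\eps$, at most $\eps m/4$ of the $k\le m$ have $y_k\ge(1+\rho)/2$. Take $\delta$ from Theorem \ref{thm:hochman} for $\ell$ and $\min(\eps/4,(1-\rho)/2)$. On this event, suppose that $H_m(\mu*\nu_0)<H_m(\nu_0)+\delta m$. Then $H_{k+\ell}(\mu)-H_k(\mu)\le\eps\ell/4$ for all but $\eps m/2$ values of $k$. Summing over $k$ gives $H_m(\mu)\le3\eps m/4+O(\ell)<\eps m$.
\end{proof}

The main result of this section says that, when $\rho<1$, even very accurate measurements of $Z_0$ along several futures do not reveal $W$.

\begin{proposition}\label{prop:hidden}
Suppose that $\rho<1$. Take a family of continuations at time $n$, let $Z^e$ be the value of $Z_0$ along the continuation $e$, and put $\cZ=([Z^e]_{Kn})_e$. Then
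$$H(W\,|\,\cP_0,\cV,\cZ)\ge(h-\rho)n-o(n).$$
\end{proposition}

\begin{proof}
Let $V=(a_{n+1},\dots,a_{Kn})$. We claim that
\begin{equation}\label{eq:claim}
H\big([Z_0]_{Kn}\,\big|\,\cP_0,V,[Z_0]_n\big)=o(n).
\end{equation}
The numbers $Z^e$ lie within $2^{1-n}$ of each other. So \eqref{eq:entdim} and \eqref{eq:claim}, applied to each continuation, give $H(\cZ|\cP_0,\cV)\le\rho n+o(n)$. By Lemma \ref{lem:samples}, $H(W|\cP_0,\cV)=hn-o(n)$, and the proposition follows.

To prove \eqref{eq:claim}, fix $\eps>0$, take $\delta$ from Lemma \ref{lem:growth}, and fix a large $m$. By martingale convergence there is $k$ with the following two properties. First, $Z_j$ is within $4^{-m}$ in $L^1$ of a $[-1,1]$-valued function of $a_{j-k+1},\dots,a_{j+k}$. Second, the law $\tilde\nu_j$ of $Z_j$ given $a_{j-k+1},\dots,a_j$ has expected Wasserstein distance at most $4^{-m}$ from $\nu_j$.

Let $n+k\le j\le Kn-k-m$. Write $2^jZ_0=M_j+\xi_j+Z_j$, where $M_j\in\Z$ and $\xi_j\in[0,1)$ are $\cP_j$-measurable. Then $|M_j-[Z_0]_j|\le2$. Let $\cG_j\subset\cP_j$ be generated by $\cP_0$, $M_j$ and $a_{j-k+1},\dots,a_j$, and let $\mu_j$ be the law of $\xi_j$ given $\cG_j$. The first property and (F2) give
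\begin{equation}\label{eq:upper}
H\big([Z_0]_{j+m}\,\big|\,\cP_0,V,[Z_0]_j\big)\le\E H_m(\mu_j)+O(1).
\end{equation}
By the second property there is, on an extension of the space, a variable $\tilde Z_j$ whose law given $\cP_j$ is $\tilde\nu_j$ and with $\E|\tilde Z_j-Z_j|\le4^{-m}$. Since $\tilde\nu_j$ is $\cG_j$-measurable, the law of $\xi_j+\tilde Z_j$ given $\cG_j$ is $\mu_j*\tilde\nu_j$. Using (F2) twice,
\begin{align*}
\E H_m(\mu_j*\nu_j)&\le\E H_m(\mu_j*\tilde\nu_j)+O(1)\le H\big([\xi_j+Z_j]_m\,\big|\,\cG_j\big)+O(1)\\
&\le\E H_{j+m}(\nu_0)-\E H_j(\nu_0)+O(1).
\end{align*}
On the other hand, convolution never lowers $H_m$ by more than $O(1)$. So Lemma \ref{lem:growth} gives
$$\E H_m(\mu_j*\nu_j)\ge\E H_m(\nu_0)+\delta\big(\E H_m(\mu_j)-2\eps m\big)-O(1).$$
All these implied constants are absolute.

We combine the last two estimates with \eqref{eq:upper} and sum over an arithmetic progression of values $j$ with step $m$. The differences $\E H_{j+m}(\nu_0)-\E H_j(\nu_0)$ add up to $\rho(K-1)n+o(n)$. Hence the upper limit of the left side of \eqref{eq:claim}, divided by $(K-1)n$, is at most
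$$2\eps+\frac1\delta\Big(\rho-\frac{\E H_m(\nu_0)}m+O\Big(\frac1m\Big)\Big)+O\Big(\frac1m\Big).$$
Letting $m\to\infty$ and then $\eps\to0$ proves the claim.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

Suppose that $\theta$ is not totally singular. The proof has three steps.
\begin{itemize}
\item[(1)] We magnify large, nearly affine sets. This gives a stationary sequence of analytic curves which meet the graph of $\theta$ with positive entropy (Lemma \ref{lem:zoom}).
\item[(2)] Separation and Proposition \ref{prop:hidden} show that the curve is determined by the past (Lemma \ref{lem:past}).
\item[(3)] Reversing time, we show that it is also determined by the future (Lemma \ref{lem:future}). For the Gauss map this is impossible. For circle maps it forces the curve to be the graph of $\theta$.
\end{itemize}

\begin{definition}
A \emph{zoom process} is a stationary ergodic sequence $(a_n,\Pi_n)_{n\in\Z}$ with $a_n\in\cA\cup\{\emptyset\}$, such that $\omega_n:=\dots a_{n-1}a_n$ is an infinite word,
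$$\Pi_n(x,y)=c_n\Phi_{\omega_n}(x)-d_n\Psi_{\omega_n}(y)-Z_n,\qquad c_n,d_n>0,\quad c_n+d_n\le1,\quad|Z_n|\le1,$$
and the following two conditions hold.
\begin{itemize}
\item[(Z1)] $\Pi_{n+1}=2\,\Pi_n\circ F_{a_{n+1}}$.
\item[(Z2)] $a_{n+1}=\emptyset$ if and only if $c_n+d_n\le1/2$.
\end{itemize}
Its \emph{slice entropy} is $s=H(a_1|\cP_0^+)$, where $\cP_n^+=\sigma(a_k,\Pi_k:k\le n)$.
\end{definition}

From now on $\omega_n$ denotes this random past, and not a coordinate of a past.

\begin{lemma}\label{lem:zoom}
If $\theta$ is not totally singular, then there is a zoom process with $s>0$.
\end{lemma}

\begin{proof}
There are $\lambda,\eps_0>0$ and $2^{-n_k}$-separated $(\lambda,\delta_k)$-affine sets $E_k$ with $\#E_k\ge2^{\eps_0n_k}$, where $n_k\to\infty$, $\delta_k\to0$ and $\delta_k\le\lambda/2$. By moving the points slightly we can arrange that each has a unique infinite itinerary and is not an endpoint of any $I_w$. Whenever $I_w$ meets $E_k$, fix a point $x_w\in I_w\cap E_k$.

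\emph{Construction.} Choose a point of $E_k$ and $t\in[0,1]$ uniformly and independently, and put $\zeta=2^{-t}/(1+\lambda)$. For $j\ge0$ let $w_j$ be the shortest prefix $w$ of the itinerary of the point with $\zeta(\lambda|I_w|+|J_w|)\le2^{-j}$. By (M2), $w_{j+1}=w_ja_{j+1}$ with $a_{j+1}\in\cA\cup\{\emptyset\}$. With $w=w_j$, define
$$\Pi_j(x,y)=2^j\zeta\big(\lambda(f_w(x)-x_w)-(g_w(y)-\theta(x_w))\big).$$
By (M1) these functions lie in a fixed compact subset of $C^2([0,1]^2)$. The numbers $c_j=2^j\zeta\lambda|I_w|$, $d_j=2^j\zeta|J_w|$ and $Z_j=-\Pi_j(0,0)\in[-1,1]$ are continuous functions of $\Pi_j$. Condition (Z2) holds, and (Z1) holds up to an additive constant of size at most $2\delta_k/\lambda$.

Extend the sequence to negative times by a constant. Let $Q_k$ be its law after a shift by an independent uniform $j\in\{0,\dots,n_k-1\}$. A symbol $i$ with $|I_i|,|J_i|\le2^{-L}$ is followed by at least $L-O(1)$ empty letters. So such symbols have frequency $O(1/L+1/n_k)$, and there are only finitely many other symbols. Hence $(Q_k)$ is tight. Let $Q$ be a weak limit. It is stationary and satisfies (Z1).

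Along any itinerary the numbers $\log(\lambda|I_w|+|J_w|)$ are $1$-separated. Averaging over $t$ gives $Q_k(|\log(c_0+d_0)+1|<\eps)\le4\eps$. So $Q(c_0+d_0=1/2)=0$, and (Z2) passes to the limit.

By (Z1) the event $\{c_0>0,\,d_0>0\}$ is invariant. On this event non-empty letters occur by (Z2), so by recurrence $\omega_0$ is infinite. Writing $\Pi_0=2^n\Pi_{-n}\circ F_{a_{-n+1}\dots a_0}$ and letting $n\to\infty$, we see from \eqref{eq:series} that $\Pi_0$ has the required form. Thus almost every ergodic component of $Q$ on this event is a zoom process.

\emph{Entropy.} Fix $m\ge4/\eps_0$ and put $b_j=(a_{j+1},\dots,a_{j+m})$. Given $t$, each value of $w_{n_k}$ comes from $O(1)$ points of $E_k$. By Lemma \ref{lem:branch}, $b_j$ takes at most $B^m$ values given $(t,w_j)$. The chain rule gives
$$\sum_{j<n_k}H(b_j|t,w_j)\ge m\eps_0n_k-O_m(1)\ge4n_k-O_m(1).$$
For a finite set $\cA_0\subset\cA$, let $\bar b_j=b_j$ if all the non-empty letters of $b_j$ lie in $\cA_0$, and $\bar b_j=*$ otherwise. Replacing $b_j$ by $\bar b_j$ loses at most $\PP(\bar b_j=*)\,m\log B$. By the frequency bound we can fix $\cA_0$ so that the total loss is at most $n_k$ for large $k$.

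We claim that for small $\eta>0$, if $\min(c_j,d_j)<\eta$, then $\bar b_j$ takes at most three values given $(t,w_j)$. Write $w=w_j$. If $c_j+d_j\le2^{-m}$, all letters of $b_j$ are empty. Otherwise suppose that $c_j<\eta$. Then $\theta(E_k\cap I_w)$ has diameter at most $2\lambda|I_w|=O(2^m\eta)|J_w|$. The values of $\bar b_j$ other than $*$ correspond to non-overlapping intervals $J_{wv}$ of length at least $c(m,\cA_0)|J_w|$. For small $\eta$ at most two of them meet this set. The case $d_j<\eta$ is symmetric, and the claim follows.

Let $G=\{\min(c_0,d_0)\ge\eta\}$. For a law $Q'$ put
$$\mathcal E(Q')=\int_G-\log Q'(\bar b_0\,|\,\cP_0^+)\,dQ'.$$
Under $Q_k$ the past is a function of $(j,t,w_j)$. Hence $\mathcal E(Q_k)\ge3-\log3-o(1)$, which exceeds $1$ for large $k$. Now $\mathcal E(Q')$ is the infimum of $\int_G-\log q(\bar b_0)\,dQ'$ over probability vectors $q$ which depend continuously on the past and are bounded away from zero. As $G$ is closed, $\mathcal E$ is upper semicontinuous, so $\mathcal E(Q)\ge1$.

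Invariant events are $\cP_0^+$-measurable, so $\mathcal E(Q)$ is the average of $\mathcal E$ over the ergodic components. A typical component with $\mathcal E>0$ charges $G$ and satisfies $ms=H(b_0|\cP_0^+)>0$.
\end{proof}

Fix a zoom process with $s>0$. Let
$$p_n=(X_n,Y_n)=\lim_{k\to\infty}F_{a_{n+1}\dots a_{n+k}}(0,0).$$
This is an $\cF_n$-measurable point of the graph of $\theta$. Put $\pi_n=\Pi_n+Z_n$. By (Z1),
\begin{equation}\label{eq:corner}
\pi_0\big(F_{a_1\dots a_n}(0,0)\big)=Z_0-2^{-n}Z_n,\qquad\text{and hence}\qquad Z_0=\pi_0(p_0).
\end{equation}
We write $w=a_1\dots a_n$ for the word spelled by $W$.

We will use two facts about a stationary ergodic sequence $u_n>0$. First, $u_0$ is a function of $(u_k/u_0)_{k\ge1}$, and also of $(u_{-k}/u_0)_{k\ge1}$. This is because the empirical distribution of these ratios tends to the stationary law scaled by $1/u_0$. Second, if $\log(u_1/u_0)$ is bounded above, then it is integrable with mean zero. This follows from the ergodic theorem, since $\frac1n\log(u_n/u_0)\to0$ in probability.

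\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{itemize}
\item[(1)] The function $\pi_0$ is $\cP_0$-measurable. Given $\cP_0$, the word $w$ determines $W$.
\item[(2)] We have $\E\log f_{a_0}'(X_0)=\E\log g_{a_0}'(Y_0)=-1$, $H(a_0)<\infty$ and $h\le1$.
\item[(3)] The sequence $Z_n$ satisfies the assumptions of Proposition \ref{prop:hidden}, with $\rho=h-s<1$.
\item[(4)] The laws of $X_0$ given $\cP_0^+$ and given $\cP_0$ have no atoms.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The ratio $c_n/c_{n-1}=2|\Phi_{\omega_{n-1}}(I_{a_n})|$ is $\cP_n$-measurable. So $c_0$ is $\cP_0$-measurable by the first fact, and likewise $d_0$. The positions of the empty letters are then dictated by (Z2).

(2) Apply the second fact to $\partial_x\Pi_n(p_n)$, whose successive ratios are $2f_{a_n}'(X_n)$, and to $-\partial_y\Pi_n(p_n)$. This gives the two means. In particular $\E\log|I_{a_0}|>-\infty$, and Gibbs' inequality gives $H(a_0)<\infty$. Given $\cP_0$, the numbers $(c_1+d_1)/(2(c_0+d_0))$ for the possible values of $a_1$ have sum at most $1$. By Gibbs' inequality and the second fact,
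$$h\le-\E\log\frac{c_1+d_1}{2(c_0+d_0)}=1.$$

(3) By \eqref{eq:corner} and (1), $Z_0$ is a function of the letters, and $Z_{n-1}=t_n+Z_n/2$ with $t_n$ measurable for $\cP_n$. So $\cP_0^+$ is generated by $\cP_0$ and $Z_0$, and $\rho=h-s$.

(4) We have $\PP(W|\cP_0^+)=\prod_{k\le n}\PP(a_k|\cP_{k-1}^+)=2^{-sn+o(n)}\to0$ almost surely. Given $\cP_0$, each value of $X_0$ corresponds to at most two sequences $a_1a_2\dots$. This proves the first claim, and the second follows by averaging.
\end{proof}

\begin{lemma}\label{lem:past}
If $T$ is separated, then $\Pi_0$ is $\cP_0$-measurable.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dim} it suffices to show that $\rho=0$. Suppose that $\rho>0$. Consider the chart $C_n(x,y)=(c_n\Phi_{\omega_n}(x),d_n\Psi_{\omega_n}(y))$. The difference of the two coordinates of $C_0(p_0)$ is $Z_0$.

The law of $C_0(p_0)$ given $\cP_0$ vanishes on every line. For lines parallel to the diagonal this holds because $\nu_0$ has no atoms, as $\rho>0$. Any other line contains only one point with a given value of $Z_0$, and Lemma \ref{lem:basic}(4) applies. So three conditionally independent copies of $C_0(p_0)$ almost surely form a non-degenerate triangle.

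Take $\ell$ and $\kappa$ from Definition \ref{def:sep}, and put $L=\kappa+1$ and $K=2L+1$. Draw $\ell$ independent continuations from time $n$ to time $(L+1)n$, and then split each of them into three. Label the results by $e=(i,j)$, where $i\le\ell$ and $j\le3$. Let $p^e=(X^e,Y^e)$ be the point $p_n$ along $e$, and let $v^e$ be the word spelled at times $n+1,\dots,Kn$.

Call a word $w'$ \emph{compatible} if $c_0|\Phi_{\omega_0}(I_{w'})|+d_0|\Psi_{\omega_0}(J_{w'})|\le2^{-n}$ and
$$\big|\pi_0(F_{w'v^e}(0,0))-2^{-Kn}[Z^e]_{Kn}\big|\le2^{1-Kn}\quad\text{for all }e.$$
Compatibility is decided by $(\cP_0,\cV,\cZ)$, and $w$ is compatible by \eqref{eq:corner}. We will show that, with probability tending to $1$, no other compatible word has the same length as $w$. Then $W$ lies in a list of $n+1$ values determined by these data. By (F1) this contradicts Proposition \ref{prop:hidden}, since $h-\rho=s>0$.

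Let $w'$ be compatible. All the following bounds are uniform in $w'$. The function
$$\Delta=2^n(\pi_0\circ F_w-\pi_0\circ F_{w'})$$
has bounded first and second derivatives, so those of $\Delta\circ C_n^{-1}$ are $O_P(1)$. We have $|\Delta(F_{v^e}(0,0))|\le4\cdot4^{-Ln}$. In the chart $C_n$, the point $F_{v^e}(0,0)$ is within $4^{-Ln}$ of $p^e$. Hence $\Delta(p^e)=O_P(4^{-Ln})$.

For each $i$, the three points $C_n(p^{(i,j)})$ form a copy, scaled by $2^{-Ln}$, of a non-degenerate random triangle whose law does not depend on $n$. Taylor's formula now gives $\nabla\Delta(p^{(i,1)})=O_P(2^{-Ln})$. We have $\partial_x\Delta=c_n\Phi_{\omega_0w}'-c'\Phi_{\omega_0w'}'$ for some $c'>0$, and $1/c_n=O_P(1)$. Therefore $\log(\Phi_{\omega_0w}'/\Phi_{\omega_0w'}')$ has oscillation $O_P(2^{-Ln})$ on the points $X^{(i,1)}$, $i\le\ell$.

The joint law of these points does not depend on $n$, and they are almost surely distinct. Moreover $1/|I_w|=O_P(2^n)$. If $w'\ne w$ has the same length as $w$, separation shows that the oscillation is at least $2^{-\kappa n}/O_P(1)$. Since $L>\kappa$, the probability that such a $w'$ exists tends to zero.
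\end{proof}

Near $p_n$, the curve $\{\Pi_n=0\}$ is the graph of the analytic function
$$\gamma_n=\Psi_{\omega_n}^{-1}\circ\frac{c_n\Phi_{\omega_n}-Z_n}{d_n},\qquad\text{and (Z1) gives}\qquad g_{a_n}\circ\gamma_n=\gamma_{n-1}\circ f_{a_n}.$$

\begin{lemma}\label{lem:future}
If $\Pi_0$ is $\cP_0$-measurable, then the germ of $\gamma_0$ at $X_0$ is $\cF_0$-measurable. The past $\omega_0$ is not $\cF_0$-measurable.
\end{lemma}

\begin{proof}
We show by induction on $\ell$ that $D_n=\gamma_n^{(\ell)}(X_n)$ is $\cF_n$-measurable. For $\ell=0$ we have $D_n=Y_n$. For $\ell=1$ we have $D_n>0$, and $D_n/D_{n-1}=f_{a_n}'(X_n)/g_{a_n}'(Y_n)$ is $\cF_{n-1}$-measurable. So the first fact about positive sequences applies.

Let $\ell\ge2$. Differentiating the relation between $\gamma_n$ and $\gamma_{n-1}$ gives
$$D_n=t_n+r_nD_{n-1},\qquad r_n=f_{a_n}'(X_n)^\ell/g_{a_n}'(Y_n),$$
where $t_n$ is $\cF_{n-1}$-measurable by the induction hypothesis. By Lemma \ref{lem:basic}(2), $-\E\log r_0=\ell-1>0$. So Lemma \ref{lem:dim} applies with time reversed. It remains to show that the law of $D_0$ given $\cF_0$ has dimension zero in the sense of that lemma.

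Put $K=\ell+1$ and let $n$ be even. Draw $\ell+1$ continuations at time $n$ which, given $\cP_n$, are independent of each other and of the original sequence. Since $\Pi_0$ is $\cP_0$-measurable, their points $p_0^e$ all lie on $\{\Pi_0=0\}$. These points are within $O_P(2^{-n})$ of $p_0$. By Lemma \ref{lem:basic}(4) at time $n$, their first coordinates are at least $2^{-n}/O_P(1)$ apart.

Each $p_0^e$ is within $O_P(2^{-Kn})$ of $F_{wv^e}(0,0)$, where $v^e$ is the word spelled at times $n+1,\dots,Kn$. Let $\hat D$ be $\ell!$ times the divided difference of order $\ell$ formed from the points $F_{wv^e}(0,0)$, or $0$ if this is undefined. Then $\hat D$ is a function of $(W,\cV)$, and the mean value theorem for divided differences gives
$$\hat D=D_0+O_P(2^{-n})+O_P(2^{\ell n-Kn})=D_0+O_P(2^{-n}).$$
Let $\Lambda=[\hat D]_{n/2}$ if $|\hat D|\le n$, and $\Lambda=0$ otherwise. By conditional independence and (F1), $H(\Lambda|\cP_n)=H(\Lambda|\cP_n,D_0)=o(n)$. By Lemma \ref{lem:samples},
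$$H(\Lambda|W)\le H(\Lambda|\cP_n)+I(\cV;\cP_n|W)=o(n).$$
By Markov's inequality, with probability tending to $1$ the variable $\Lambda$ lies in a list of $2^{o(n)}$ values determined by $W$. So, with probability tending to $1$, $D_0$ lies in an $\cF_0$-measurable union of $2^{o(n)}$ intervals of length $2^{-n/2}$. The limit in Lemma \ref{lem:dim} is therefore zero, which completes the induction.

Finally, suppose that $\omega_0$ is $\cF_0$-measurable. Since $w$ is a suffix of $\omega_n$, we then have $H(w|\cF_n)\le\log(n+1)$. But
$$H(w|\cF_n)\ge H(w|\cP_0)-I(W;\cF_n)=hn-o(n),$$
and $h\ge s>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mink}]
Suppose that $\theta$ is not totally singular. By Lemmas \ref{lem:sep}, \ref{lem:zoom}, \ref{lem:past} and \ref{lem:future} there is a zoom process in which the germ $\gamma_0$ is $\cF_0$-measurable and $\omega_0$ is not. Since $S$ is piecewise linear, $\gamma_0$ is a non-constant affine function of $\Phi_{\omega_0}$. So the germ determines $\Phi_{\omega_0}$, and hence $\omega_0$. This is a contradiction.
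\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
If both maps are analytically conjugate to the linear map, then $\theta$ is an analytic diffeomorphism. Total singularity is unchanged when $\theta$ is replaced by $\theta^{-1}$, so we may assume that $T$ is separated. Suppose that $\theta$ is not totally singular, and take a zoom process as in the previous proof.

Let $q$ be the degree, and lift all maps to $\R$. Then $f_i(x)=f(x+i)$ for $0\le i<q$, where $f$ is the inverse of the lift of $T$. The terms of \eqref{eq:series} are periodic, and the series converges uniformly on a strip around $\R$. So $\Phi_\omega$ is analytic on $\R$ with positive derivative, and $\cN\Phi_\omega$ is uniformly almost periodic.

Moreover $\Phi_\omega$ maps $\R$ onto $\R$. Indeed, write $\omega=\omega^-v$. Then $\Phi_\omega$ is $\Phi_{\omega^-}\circ f_v$ followed by the affine map taking $\Phi_{\omega^-}(I_v)$ to $[0,1]$. The set $\Phi_{\omega^-}(\R)$ contains a fixed neighbourhood of $[0,1]$, and $v$ can be arbitrarily long. The same statements hold for $\Psi_\omega$. Thus every $\gamma_n$ is an analytic diffeomorphism of $\R$.

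Take two copies of the process which are conditionally independent given $\cF_0$. They have the same $\gamma_0$, and with positive probability their pasts $\omega,\omega'$ differ. We have $\cN\Phi_\omega=(\cN\Psi_\omega\circ\gamma_0)\gamma_0'+\cN\gamma_0$, and likewise for $\omega'$. Subtracting and integrating absolute values,
$$\int_0^x|\cN\Phi_\omega-\cN\Phi_{\omega'}|=\int_{\gamma_0(0)}^{\gamma_0(x)}|\cN\Psi_\omega-\cN\Psi_{\omega'}|\quad\text{for all }x\in\R.$$
If $\omega\ne\omega'$, the left integrand is not identically zero, so neither is the right one. Both are almost periodic, so both have positive mean. Hence, with positive probability, $\gamma_0(x)/x$ tends to a limit $\beta\in(0,\infty)$ as $|x|\to\infty$.

Let $\Theta$ be the lift of the conjugacy from $T$ to $x\mapsto qx$, so that $\Theta\circ f_i=(\Theta+i)/q$. Put $\Gamma_n=\Theta\circ\theta^{-1}\circ\gamma_n\circ\Theta^{-1}$. If the word $a_{-n+1}\dots a_0$ has length $k$, then for some $\xi\in[0,1]$
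$$\Gamma_{-n}(x)=q^{-k}\,\Gamma_0\big(q^k(x-\xi)\big)+\xi.$$
The maps $\Theta$ and $\theta$ are at bounded distance from the identity. So on the event above, $\Gamma_{-n}(x)-\Gamma_{-n}(0)\to\beta x$ for every $x$. A stationary ergodic sequence which converges with positive probability is almost surely constant. Applying this for rational $x$, we find that $\Gamma_0$ is almost surely affine.

Finally, $\gamma_0(X_0)=Y_0=\theta(X_0)$. The map $\gamma_0$ is $\cP_0$-measurable and the law of $X_0$ given $\cP_0$ has no atoms. So $\Gamma_0$ has infinitely many fixed points and is the identity. Therefore $\theta=\gamma_0$ is an analytic diffeomorphism.
\end{proof}

\section{Fixed points and level sets}\label{sec:levels}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Fix $\eps>0$, and for each $\lambda$ let $\delta(\lambda)$ be given by total singularity.

(1) Countably many of the intervals $(\lambda-\delta(\lambda),\lambda+\delta(\lambda))$ cover $(0,\infty)$. Suppose that the derivative of $\theta|_E$ at $x$ lies in one of them. Then for some $m$, so do the slopes of all chords from $x$ to points of $E$ within distance $1/m$. Hence the set of such $x$ is a countable union of $(\lambda,\delta(\lambda))$-affine sets. Each of these has upper box dimension at most $\eps$.

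(2) Cover $[0,1]$ by finitely many intervals, on each of which $|u'-\lambda|\le\delta(\lambda)/2$ for some $\lambda$. Inside such an interval, a $4r/\delta(\lambda)$-separated subset of $\{|\theta-u-y|\le r\}$ is $(\lambda,\delta(\lambda))$-affine. So it has $O(r^{-\eps})$ points, and a maximal such subset gives the cover.

(3) If intervals of lengths $r_i<1$ cover $(\theta-u)(E)$, then by (2) the set $E$ is covered by $Cr_i^{-\eps}$ intervals of length $r_i$ for each $i$. Hence $\Hd E\le\Hd(\theta-u)(E)+\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
The first two claims follow from Theorem \ref{thm:mink} and Corollary \ref{cor:main}(2) with $u(x)=x$. The fractions in question with $Q/2<q\le Q$ are $Q^{-2}$-separated and lie in $\{|?(x)-x|\le4Q^{-2}\}$. So there are $O(Q^{2\eps})$ of them, and we sum over dyadic ranges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levels}]
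Consider the H\"older potentials $\varphi=-\ln T'$ and $\psi=-\ln S'\circ\theta$. They are not cohomologous, since otherwise the multipliers of corresponding periodic orbits agree and $\theta$ is analytic \cite{SS}. Define $\beta(t)$ by $P(t\varphi+\beta(t)\psi)=0$, where $P$ is the pressure. Let $t_0$ minimise $t+\beta(t)$, and let $d$ be the minimum. By \cite[Theorem 1.1]{JKPS}, $\Hd\{x:\theta'(x)\ne0\}=d$.

Adjacent intervals $I_w$ of the same generation have comparable lengths, and so do adjacent intervals $J_w$. Given $x\ne x'$, consider the first generation in which their intervals are disjoint, and let $I_w$ be the one containing $x$. As in \cite[Section 7]{JMS}, the chord from $x$ to $x'$ has slope comparable to $|J_w|/|I_w|$.

Suppose that the solutions of $\theta=u+y$ accumulate at $x$. Then $x$ lies in infinitely many $I_w$ with $C^{-1}\le|J_w|/|I_w|\le C$, where $C$ does not depend on $y$. The image of such an $I_w$ under $\theta-u$ has length $O(|I_w|)$. The sum of $|I_w|^d$ over such words of length $n$ is at most a constant times $\sum_{|w|=n}|I_w|^{t_0}|J_w|^{\beta(t_0)}$, which is bounded by the Gibbs property. This proves the upper bound.

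For the lower bound, let $\mu$ be the equilibrium state of $t_0\varphi+\beta(t_0)\psi$. Since $\beta'(t_0)=-1$, we have $\int\varphi\,d\mu=\int\psi\,d\mu$, and so $\Hd\mu=d$. As in \cite{JKPS,JMS}, we apply the law of the iterated logarithm \cite{DP} to $\psi-\varphi$. It shows that, along the itinerary of $\mu$-almost every $x$, the ratio $|J_w|/|I_w|$ has lower limit $0$ and upper limit $\infty$.

The chord from $x$ to the right endpoint of the right neighbour of $I_w$ has slope comparable to this ratio. So $\theta-u$ takes the value $\theta(x)-u(x)$ infinitely often. By Theorem \ref{thm:circle} and Corollary \ref{cor:main}(3), these values form a set of dimension at least $d$.
\end{proof}

\section{Bi-Lipschitz restrictions and irregular tails}\label{sec:examples}

In this section $f_a(x)=1/(a+x)$, and words consist of continued fraction digits. For each word $w$ there is $\beta_w\in[0,1]$ with
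\begin{equation}\label{eq:mobius}
\hat f_w(x):=\frac{f_w(x)-f_w(0)}{f_w(1)-f_w(0)}=\frac{(1+\beta_w)x}{1+\beta_wx}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:lip}]
We have $|J_{wa}|/|J_w|=2^{-a}$ and
$$\frac{|I_{wa}|}{|I_w|}=\frac{1+\beta_w}{(a+\beta_w)(a+1+\beta_w)}.$$
So appending $2$ or $3$ to $w$ increases $|J_w|/|I_w|$, and appending $7$ or $8$ decreases it, in each case by a bounded factor. Build a Cantor set by allowing the digits $2,3$ after $w$ if $|J_w|\le|I_w|$, and the digits $7,8$ otherwise. The ratio then stays bounded away from $0$ and $\infty$.

All the digits lie between $2$ and $8$. So two points of the set with longest common prefix $w$ are at distance comparable to $|I_w|$, and their images are at distance comparable to $|J_w|$. The set has positive dimension because each step offers two choices and contracts by a bounded factor.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
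Let $A_0=1$ and $A_k=4^{2^k}$ for $k\ge1$. We define sets $\mathcal W_k$ of $A_k$ words of length $k$, starting from $\mathcal W_0=\{\emptyset\}$. List the words of $\mathcal W_{k-1}$ in order of decreasing $\beta_w$. Distribute the $A_k$ even integers in $[2A_k,4A_k)$ among them, in increasing consecutive blocks of equal size. If $a$ is assigned to $w$, put $wa$ in $\mathcal W_k$ and set
$$t_a=\hat f_w(1/a),\qquad t_{a+1}=\hat f_w(1/(a+1)).$$
The right side of \eqref{eq:mobius} increases with $x$ and with $\beta_w$, and it lies between $x$ and $2x$. So the numbers $t_a$ defined so far are strictly decreasing. Complete them to a strictly decreasing sequence with $t_1=1$, and let $S$ be the corresponding $\alpha$-L\"uroth map.

By induction, $g_w$ agrees with $f_w$ at $0$ and $1$ for all $w\in\mathcal W_k$. Hence $\theta$ is the identity on $\bigcap_k\bigcup_{w\in\mathcal W_k}I_w$. Give each $I_w$ with $w\in\mathcal W_k$ the mass $1/A_k$. We have $|I_w|\ge\prod_{j=1}^k(4A_j)^{-2}\ge A_k^{-6}$. So an interval of length $r\in[A_{k+1}^{-6},A_k^{-6})$, $k\ge1$, has mass at most $2/A_k\le2r^{1/12}$. The set therefore has dimension at least $1/12$.
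\end{proof}

\section{The Salem family}\label{sec:salem}

\begin{proof}[Proof of Theorem \ref{thm:salem}]
Put $u=\log(\tau/\tau')$ and $v=\log((1-\tau)/(1-\tau'))$. These numbers have opposite signs. Say that a word has \emph{type} $(A,B)$ if it consists of $B$ digits with sum $A+B$. The type determines $|I_w|$ and $|J_w|$, and $\log(|I_w|/|J_w|)=Au+Bv$.

Suppose that $u/v$ is rational. Choose $A\ge1$ and an even $B\ge2$ with $Au+Bv=0$, and two distinct words $w,w'$ of this type. Then $F_w$ and $F_{w'}$ are homotheties, so their attractor lies on the line through their fixed points. The attractor is contained in the graph of $\theta$, and its first projection has positive dimension.

Now suppose that $u/v$ is irrational and that $\theta$ is not totally singular. Take a zoom process with $s>0$ from Lemma \ref{lem:zoom}. Here $\pi_0(x,y)=c_0x-d_0y$. Modulo $u$, each non-empty letter adds the same non-zero integer multiple of $v$ to $\log(c_n/d_n)$, and an empty letter adds nothing. So the law of $\log(c_0/d_0)\bmod u$, conditioned on $a_0\ne\emptyset$, is invariant under an irrational rotation and is therefore uniform. It follows that the law of $c_0/d_0$ is absolutely continuous.

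We use Proposition \ref{prop:hidden} with one continuation and $K=7$. Call a word $w'$ compatible if $|I_{w'}|\ge4^{-n}$ and
$$\big|\pi_0(F_{w'a_{n+1}\dots a_{7n}}(0,0))-2^{-7n}[Z_0]_{7n}\big|\le2^{1-7n}.$$
The word $w$ is compatible with probability tending to $1$.

Suppose that two distinct compatible words have the same type. Their maps $F$ differ by a translation $(x,y)$ with $|x|\ge4^{-n}$, and $|c_0x-d_0y|\le2^{2-7n}$. So $c_0/d_0$ is within $2^{2-5n}/d_0$ of $y/x$. There are $O(n4^n)$ words with $|I_{w'}|\ge4^{-n}$, and hence $O(n^22^{4n})$ possible values of $y/x$. By absolute continuity, the probability that such a pair exists tends to zero.

There are $O(n^2)$ types among the compatible words. So with probability tending to $1$, $W$ lies in a list of $O(n^2)$ values determined by $(\cP_0,\cV,\cZ)$. By (F1) this contradicts Proposition \ref{prop:hidden}.
\end{proof}

\end{document}
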